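\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,centering,text={6.5in,9in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}

\begin{document}

\title{On rounded polydisks and the recognition question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerman and Liang proved that there is a smooth family of pairwise
non-symplectomorphic toric star-shaped domains in $\RR^4$, with smooth
boundary, along which the volume and all the Gutt-Hutchings capacities
are constant. We give a short proof in which the domains are polydisks
with a rounded corner. Apart from the monotonicity of the capacities and
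their values on polydisks, it uses only calculus. A further paragraph,
based on Gromov's packing inequality for five balls, distinguishes the
interiors of the domains as well.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{gh}, Gutt and Hutchings assign to each star-shaped domain $U$ in
$(\RR^{2n},\omega)$ a sequence of symplectic capacities
$\{c_k(U)\}_{k\in\NN}$.\footnote{As in \cite{gh} and \cite{kl}, domains
are closures of open sets. A symplectomorphism between domains with
smooth boundary is a diffeomorphism of manifolds with boundary which
preserves $\omega$. Interiors are treated in Theorem \ref{open}.}
The main theorem of Kerman and Liang in \cite{kl} says that these numbers
and the volume do not determine $U$, even if its boundary is smooth. This
answers a form of the recognition question of Cieliebak, Hofer, Latschev
and Schlenk \cite[\S 3.6]{chls}. The purpose of this note is to give a
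simpler proof.

\subsection{Results}
Consider the polydisks
\[
P(a_1,\dots,a_n)=\{z\in\CC^n \mid \pi|z_i|^2\le a_i \text{ for all } i\}.
\]
The theorems below require only two facts about the capacities.
\begin{itemize}
\item[(C1)] If $U\subset U'$ are star-shaped domains, then
$c_k(U)\le c_k(U')$ \cite[Theorem 1.1 and Remark 1.3]{gh}.
\item[(C2)] $c_k(P(a_1,\dots,a_n))=k\min_i a_i$ \cite[Example 1.7]{gh}.
\end{itemize}
The Ekeland-Hofer capacities also have these properties (see
\cite[Proposition 5]{eh} for the second), so the theorems hold for them
too.

\bigskip

\noindent{\bf How much volume can the $c_k$ overlook?}

\medskip

Theorem 1.1 of \cite{kl} exhibits small changes of volume which leave the
capacities fixed, and \cite[\S 6.2]{kl} asks whether the domains having
the same capacities as a given smooth one must have bounded volume
ratios. Our construction shows that they need not.

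\begin{theorem}\label{volume}
There are convex toric domains in $\RR^4$, with smooth boundary and
arbitrarily large volume, such that $c_k=k$ for all $k\in\NN$.
\end{theorem}

\bigskip

\noindent{\bf Does adding the volume give a complete set of invariants?}

\medskip

The negative answer is \cite[Theorem 1.3]{kl}. Its proof is our main
concern.

\begin{theorem}[Kerman-Liang]\label{main}
There exist toric star-shaped domains $V_\delta\subset\RR^4$ with smooth
boundary, depending smoothly on $\delta\in(0,1/4]$, such that the volume
and every capacity $c_k(V_\delta)$ are independent of $\delta$, while
$V_\delta$ and $V_{\delta'}$ are symplectomorphic only if
$\delta=\delta'$.
\end{theorem}

The domains constructed here are convex, with volume $3/2$ and $c_k=k$.

\bigskip

\noindent{\bf Can the difference be seen from the inside?}

\medskip

The invariant used in \cite{kl} is an embedding obstruction, so it also
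separates the interiors of the domains constructed there. Our family has
the same additional property.

\begin{theorem}\label{open}
For the family constructed in the proof of Theorem \ref{main}, the
interior of $V_\delta$ does not embed symplectically in $V_{\delta'}$
when $\delta>\delta'$. In particular, no two of the interiors are
symplectomorphic.
\end{theorem}

\subsection{Methods and Ideas}
The proof in \cite{kl} starts from the Gutt-Hutchings formula for concave
toric domains. It reduces this formula under a symmetry assumption,
locates the infinitely many boundary tori which carry the capacities, and
perturbs the domain between them. The perturbed domains are distinguished
by their ninth ECH capacity, which is computed from the weight expansion
of an explicit region by means of \cite{choi}. A different choice of
domains makes all of these steps unnecessary.

\medskip

\noindent{\bf A blind spot between two polydisks.}
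By (C1) and (C2), a star-shaped domain $U$ satisfies
\begin{equation}\label{sandwich}
P(1,1)\subset U\subset P(1,a)
\quad\Longrightarrow\quad c_k(U)=k \text{ for all } k\in\NN.
\end{equation}
For $a>1$ the corner of $P(1,a)$ is disjoint from $P(1,1)$, so it can be
rounded without changing any capacity. The volume lost by rounding is
restored by increasing $a$. The number $a$ can still be read off the
boundary, since it is the only action of a closed characteristic in the
interval $(1,2)$.

\medskip

\noindent{\bf Earlier work.}
The plan of deforming a toric domain at constant volume, in a place where
the capacities do not notice, is due to Kerman and Liang. They also point
out that polydisks in $\RR^6$ give examples with corners, by a rigidity
theorem of Bates; see \cite[\S 1.1]{kl}. Trapping a domain between a cube
and a larger model domain is a device used in \cite[\S 1.3]{gh}.
Roundings of $P(1,2)$ which contain $P(1,1)$ appear in Cant's work on the
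chord conjecture \cite[Example 1.4]{cant}. The description of closed
characteristics on a toric boundary is standard; see, for example,
\cite[\S 5.2]{spectral}.

Using equivariant symplectic homology, Hutchings
\cite[\S\S 1.4--1.5]{zeta} has defined and computed a zeta function which
recovers, from the interior of a smooth star-shaped toric domain in
$\RR^4$, the two axis intercepts of its moment image. This would also
distinguish our domains and their interiors. We do not use it. For
Theorem \ref{open} we rely instead on Gromov's packing inequality
\cite{gromov} and on Traynor's method of packing by triangles
\cite{traynor}.

\subsection{Organization}
Section \ref{rounding} defines the rounded polydisks and computes their
invariants. The three theorems are deduced in Section \ref{proofs}.
Section \ref{further}, on which nothing else depends, gives strongly
convex and higher dimensional examples.

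\section{Rounding the corner of a polydisk}\label{rounding}

Write $(x,y)=\mu(z_1,z_2)=(\pi|z_1|^2,\pi|z_2|^2)$. For
$\Omega\subset\RR^2_{\ge0}$, the volume of the toric domain
$\mu^{-1}(\Omega)$ is the area of $\Omega$.

Fix a smooth convex function $\phi\colon\RR\to\RR$ with $\phi=0$ on
$(-\infty,0]$, $\phi'>0$ on $(0,\infty)$ and $\phi(1)=1$. For example,
take $\phi(t)=te^{1-1/t}$ for $t>0$. Let $\kappa\in(0,1)$ be the area of
\[
K=\{(s,t)\in[0,1]^2\mid \phi(s)+\phi(t)>1\}.
\]
For $a\ge 3/2$ and $0<\delta\le 1/4$, set
\[
F(x,y)=\phi(s)+\phi(t),\qquad\text{where}\quad
s=1+\frac{x-1}{\delta},\quad t=1+\frac{y-a}{\delta},
\]
and define
\[
\Omega(a,\delta)=\{(x,y)\in\RR^2_{\ge0}\mid F(x,y)\le1\},
\qquad X(a,\delta)=\mu^{-1}(\Omega(a,\delta)).
\]
The inequality $F\le1$ forces $s,t\le1$, that is,
$(x,y)\in[0,1]\times[0,a]$. It holds at every point of this rectangle
where $s\le0$ or $t\le0$. So $\Omega(a,\delta)$ is the rectangle with a
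copy of $K$, scaled by $\delta$, removed from the corner square
$Q=[1-\delta,1]\times[a-\delta,a]$. Note that
\begin{equation}\label{corner}
x\ge\tfrac34,\quad y\ge\tfrac54,\quad\text{and hence}\quad x+y\ge2
\qquad\text{on } Q.
\end{equation}

\begin{lemma}\label{basic}
The domain $X(a,\delta)$ is compact and convex. Its boundary is smooth,
is transverse to the radial vector field, and depends smoothly on
$(a,\delta)$. Moreover,
\[
\mathrm{volume}(X(a,\delta))=a-\kappa\delta^2
\qquad\text{and}\qquad
c_k(X(a,\delta))=k \ \text{ for all } k\in\NN.
\]
\end{lemma}

\begin{proof}
The function $H=F\circ\mu$ is smooth in $(z,a,\delta)$. It is convex in
$z$, because $\phi$ is convex and nondecreasing, and $H(0)=0$. Where
$H(z)=1$, convexity gives $dH_z(z)\ge H(z)-H(0)=1$. The assertions about
the boundary now follow from the implicit function theorem. The
description of $\Omega(a,\delta)$ above gives compactness and the volume.
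With \eqref{corner} it also gives
$P(1,1)\subset X(a,\delta)\subset P(1,a)$, so \eqref{sandwich} applies.
\end{proof}

A \emph{closed characteristic} on the smooth boundary of a domain $U$ is
an embedded circle $\gamma\subset\partial U$ tangent to the line field
$\ker(\omega|_{\partial U})$. Its \emph{action} is $|\int_\gamma\lambda|$,
where $\lambda$ is any primitive of $\omega$ on the ambient Euclidean
space.

\begin{lemma}\label{actions}
If $a<2$, then $a$ is the unique number in $(1,2)$ which is the action of
a closed characteristic on $\partial X(a,\delta)$.
\end{lemma}

\begin{proof}
The characteristic through a boundary point $z$ is its orbit under the
Hamiltonian flow of $H$, namely the curve
\[
\tau\longmapsto\left(e^{2\pi i\tau\phi'(s)/\delta}z_1,\;
e^{2\pi i\tau\phi'(t)/\delta}z_2\right).
\]
The quantities $x,y,s,t$ are constant along it. If it closes up after $p$
turns of $z_1$ and $q$ turns of $z_2$, its action is $px+qy$. Since
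$\phi(s)+\phi(t)=1$, there are three cases.
\begin{itemize}
\item If $t\le0$, then $x=1$ and only $z_1$ rotates. The orbit is closed
and has action $1$.
\item If $s\le0$, then $y=a$ and only $z_2$ rotates. The orbit is closed
and has action $a$. This case occurs, for instance, over $(0,a)$.
\item If $s,t>0$, then $(x,y)\in Q$, and both coordinates are nonzero and
rotate. If the orbit is closed, then $p,q\ge1$ and its action is at least
$2$, by \eqref{corner}.\qedhere
\end{itemize}
\end{proof}

\section{The proofs of Theorems \ref{volume}, \ref{main}, and \ref{open}}
\label{proofs}

\subsection{Proof of Theorem \ref{volume}}
Apply Lemma \ref{basic} to $X(a,1/4)$ and let $a\to\infty$. \qed

\subsection{Proof of Theorem \ref{main}}
For $\delta\in(0,1/4]$, set
\[
a_\delta=\tfrac32+\kappa\delta^2\in\left(\tfrac32,2\right)
\qquad\text{and}\qquad V_\delta=X(a_\delta,\delta).
\]
By Lemma \ref{basic}, this is a smooth family of toric star-shaped
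domains with smooth boundary, with volume $3/2$, and with
$c_k(V_\delta)=k$ for all $k$.

Let $\psi\colon V_\delta\to V_{\delta'}$ be a symplectomorphism. It maps
boundary to boundary, and hence closed characteristics to closed
characteristics. It preserves their actions, because the form
$\psi^*\lambda-\lambda$ is closed on the convex set $V_\delta$ and is
therefore exact. Lemma \ref{actions} gives $a_\delta=a_{\delta'}$, and so
$\delta=\delta'$. \qed

\subsection{Proof of Theorem \ref{open}}
Let
\[
B(r)=\{z\in\CC^2\mid\pi|z|^2\le r\}
\quad\text{and}\quad
\Delta(r)=\{(x,y)\mid x>0,\ y>0,\ x+y<r\}.
\]
We use two classical results.
\begin{itemize}
\item[(G)] If $B(r_1),\dots,B(r_5)$ embed symplectically, with disjoint
images, in the interior of $B(r)$, then $r_1+\dots+r_5\le2r$. (Gromov
\cite[0.3.B]{gromov}; this is also the case $d=2$, $d_i=1$ of
\cite[Proposition 1.9]{qech}.)
\item[(T)] If $T\subset\RR^2_{>0}$ is a translate of $\Delta(r)$ or of
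$-\Delta(r)$, then $B(r')$ embeds symplectically in $\mu^{-1}(T)$ for
every $r'<r$. (Traynor \cite[Proposition 5.2]{traynor}; see also
\cite[Lemma 1.8]{choi}.)
\end{itemize}

Put $a=a_\delta$ and $b=a_{\delta'}$, and suppose that $\psi$ is a
symplectic embedding of the interior of $V_\delta$ in
$V_{\delta'}\subset P(1,b)\subset B(1+b)$. The three disjoint open
triangles
\[
T_1=\Delta(1),\qquad T_2=(1,1)-\Delta(1),\qquad T_3=(0,1)+\Delta(a-1)
\]
lie in $[0,1]\times[0,a]$ and satisfy $x+y<2$. By \eqref{corner} they lie
in $\Omega(a,\delta)$. The two disjoint open triangles
\[
T_4=(1,0)+\Delta(b),\qquad T_5=(0,b)+\Delta(1)
\]
lie in $\Delta(1+b)$ and miss $[0,1]\times[0,b]$. Hence the sets
$\psi(\mu^{-1}(T_i))$ for $i=1,2,3$, and $\mu^{-1}(T_i)$ for $i=4,5$, are
five disjoint open subsets of the interior of $B(1+b)$. By (T) and (G),
\[
1+1+(a-1)+b+1\le2(1+b).
\]
Thus $a\le b$, which means that $\delta\le\delta'$. \qed

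\section{Further Questions}\label{further}

One may ask whether so short a proof of Theorem \ref{main} depends on the
flat sides of the polydisk, or on the dimension. Two examples show that
it does not.

\subsection{On the flat sides}

\begin{example}[Strongly convex domains]
Choose a smooth function $\beta$ with $\beta(0)=1$, $\beta=0$ on
$[1/8,\infty)$ and $\int_0^1\beta=0$. Set
\[
f_\delta(x)=3-x-2x^2+\delta\beta(x),\qquad
W_\delta=\{z\in\CC^2\mid\pi|z_2|^2-f_\delta(\pi|z_1|^2)\le0\}.
\]
For small $\delta\ge0$ we have $f_\delta'<0$ and $f_\delta''<0$ on
$[0,\infty)$, and $f_\delta'>-2$ on $[0,1/8]$. The defining function of
$W_\delta$ then has positive definite Hessian and is negative at the
origin, so the boundary is smooth and strongly convex. The volume is
$\int_0^1f_\delta$, which is independent of $\delta$.

Since $f_\delta$ is concave and decreasing, \cite[Theorem 1.6]{gh} gives
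\[
c_k(W_\delta)=\min_{p+q=k}\ \max_{x\in[0,1]}\ (px+qf_\delta(x)),
\]
where $p$ and $q$ are nonnegative integers. The pair $(k,0)$ contributes
$k$. A pair with $p\le2q$ contributes at least $qf_\delta(0)\ge3q\ge k$
and can be ignored. If $p>2q$, then $px+qf_\delta(x)$ increases on
$[0,1/8]$, so its maximum is attained on $[1/8,1]$, where $f_\delta=f_0$.
Hence $c_k(W_\delta)$ is independent of $\delta$.

The closed characteristics over $(1,0)$ and $(0,3+\delta)$ have actions
$1$ and $3+\delta$. Any other one lies over a point
$(x_0,f_\delta(x_0))$ with $0<x_0<1$, and its numbers of turns $p,q\ge1$
satisfy $p+qf_\delta'(x_0)=0$. By strict concavity, its action
$px_0+qf_\delta(x_0)$ exceeds $qf_\delta(0)\ge3+\delta$. So the second
smallest action is $3+\delta$, and no two of the $W_\delta$ are
symplectomorphic.
\end{example}

\subsection{On higher dimensions}

\begin{example}[Rounded polydisks in $\RR^{2n}$]\label{higher}
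Let $n\ge2$, $a_1=1$ and $a_2=\dots=a_n=a$, with $3/2<a<2$ and
$0<\delta<1/4$. Consider the domain $\{H\le1\}\subset\CC^n$, where
\[
H(z)=\sum_{i=1}^n\phi\left(1+\frac{\pi|z_i|^2-a_i}{\delta}\right).
\]
As in Lemma \ref{basic}, it is convex and its boundary is smooth and
depends smoothly on $(a,\delta)$. It lies between $P(1,\dots,1)$ and
$P(1,a,\dots,a)$, so $c_k=k$. If only one term of $H$ is nonzero along a
closed characteristic, the action is $1$ or $a$, and both values occur.
Otherwise at least two coordinates rotate, and the action is at least
$(1-\delta)+(a-\delta)>2$. So $a$ is again a symplectic invariant.

On the boundary we have $\partial_aH\le0\le\partial_\delta H$, and
neither derivative vanishes identically there. The volume $v(a,\delta)$
therefore satisfies $\partial_av>0>\partial_\delta v$. Its level sets are
smooth curves along which $a$ is strictly monotone, and any one of them
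gives a family as in Theorem \ref{main} in $\RR^{2n}$.
\end{example}

The inequality (G) is special to dimension four, so our argument does not
settle the following. An affirmative answer would follow from the higher
dimensional zeta function formula anticipated in \cite[\S 1.5]{zeta}.

\begin{question}
For $n\ge3$, is $a$ determined by the symplectomorphism type of the
interior of the domain in Example \ref{higher}?
\end{question}

\end{document}
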